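\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathbf M}
\newcommand{\Fl}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\car}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\risk}{risk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\len}{len}

\title{Optimal Mass Growth for Geometric Representatives\\ of Cohomology Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spaces of mod $p$ cycles on spheres and disks are Eilenberg--MacLane spaces, and H.~Y.~Cheng has described maps between them that represent the Steenrod operations. Those maps require a topology finer than the flat one, and they increase the dimension of the ambient space.

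We represent every mod $p$ cohomology operation by a map that is continuous in the flat topology, goes between cycles of any two prescribed dimensions $k$ and $k'$, and increases mass at most polynomially. For $p=2$ and cycles on one and the same sphere, we find the optimal exponent of growth for every operation. It is $r(k+1)/(k'+r)$, where the rank $r$ is read off from Serre's basis. For $\Sq^i$ it is $2(k+1)/(k-i+2)$.
\end{abstract}

\section{Introduction}

This paper measures how much a cycle must grow when a cohomology operation is applied to it geometrically.

Fix a prime $p$. All chains and cochains have coefficients in $\ZZ_p$. A \emph{cohomology operation} $\theta:H^m(-)\to H^{m'}(-)$, with $m,m'\ge1$, is a natural transformation, not necessarily additive. By the work of Serre and Cartan \cite{Serre,Cartan}, it is a linear combination of expressions built from its argument with cup products, the Bockstein $\beta$, and the Steenrod powers $P^i$ (the squares $\Sq^i$ if $p=2$).

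Give each such expression a \emph{rank}. The argument has rank $1$, ranks add under cup products, $\Sq^i$ and $\beta$ multiply the rank by $2$, and $P^i$ and $\beta P^i$ multiply it by $p$. The rank of $\theta$ is the least $r$ such that $\theta$ is a linear combination of expressions of rank at most $r$.

\subsection{Mass growth and the main theorems}

For $0\le k<n$, let $\Z_k^n$ be either the space of mod $p$ flat $k$-cycles of finite mass on the round sphere $S^n$, or the corresponding space of relative cycles on the unit disk $D^n$. Either choice is allowed at each occurrence. We give it the \emph{flat topology}. By Almgren's theorem it is weakly equivalent to $K(\ZZ_p,n-k)$. Let $\iota$ be its fundamental class. A \emph{Brown representative} of $\theta$ is a continuous map
\[
F:\Z_k^{k+m}\to\Z_{k'}^{k'+m'}\qquad\text{with}\qquad F^*\iota=\theta(\iota).
\]

In response to a question of A.~Nabutovsky, Cheng \cite{Cheng} gave formulas for representatives of $P^i$ and $\beta P^i$, based on the cyclic product $T\mapsto T^p/\ZZ_p$. They are defined for the inductive limit topology, since products of cycles are not flat-continuous. Their values are cycles of dimension at least $pk$, and the main theorems of \cite{Cheng} do not bound the mass of these cycles.

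Let $\gamma(\theta;k,k')$ be the infimum of all $\gamma\ge0$ for which $\theta$ has a flat-continuous Brown representative satisfying
\begin{equation}\label{eq:growth}
\M(F(T))\le C(1+\M(T))^\gamma\qquad\text{for all }T
\end{equation}
with some constant $C$. Such a map is also continuous in the inductive limit topology. All our lower bounds hold for maps that are continuous in that topology only.

\begin{theorem}\label{thm:upper}
Let $p$ be any prime, let $\theta:H^m(-)\to H^{m'}(-)$ have rank at most $r$, and let $k,k'\ge0$. Then $\gamma(\theta;k,k')\le m'(k+1)/(k'+m')$. If $k'+r\le k+1$ or $k'=0$, then
\begin{equation}\label{eq:main}
\gamma(\theta;k,k')\le\frac{r(k+1)}{k'+r}.
\end{equation}
If $k'\ge k$ and $r\ge2$, then $\gamma(\theta;k,k')<r$.
\end{theorem}

At the prime $2$ the bound \eqref{eq:main} is sharp for every operation.

\begin{theorem}\label{thm:two}
Let $p=2$ and let $\theta\neq0$ have rank $r$. If $k'+r\le k+1$ or $k'=0$, then
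\[
\gamma(\theta;k,k')=\frac{r(k+1)}{k'+r}.
\]
The condition $k'+r\le k+1$ holds whenever $k'+m'\le k+m$, and in particular for maps between cycles on the same sphere.
\end{theorem}

The proof also shows how to compute $r$. Write $\theta(\iota)$ as a polynomial in Serre's generators $\Sq^{i_1}\cdots\Sq^{i_\ell}\iota$, and give such a generator weight $2^\ell$. Then $r$ is the weighted degree of the polynomial.

For example, if $1\le i\le\min(k,n-k)$, the optimal exponent for $\Sq^i$ as a map $\Z_k(S^n)\to\Z_{k-i}(S^n)$ is $2(k+1)/(k-i+2)$. It equals $2$ for $\Sq^1$ and exceeds $2$ for every higher square. For the $r$-th cup power on hypersurfaces, as a map $\Z_{n-1}(S^n)\to\Z_{n-r}(S^n)$, it is $r$, as in B\'ezout's theorem.

\begin{theorem}\label{thm:odd}
Let $p$ be odd.
\begin{enumerate}
\item Let $\theta=\beta^{e_1}P^{i_1}\cdots\beta^{e_\ell}P^{i_\ell}\beta$, with $\ell\ge0$, be an admissible monomial that is nonzero on $H^m$. Put $r=2p^\ell$. Then equality holds in \eqref{eq:main} whenever $k'+r\le k+1$ or $k'=0$.
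\item Let $\theta$ be $P^i$ or $\beta P^i$, with $i\ge1$, and nonzero on $H^m$. If $k'+p\le k+1$, then
\[
\frac{p(k+2)}{k'+2p}\le\gamma(\theta;k,k')\le\frac{p(k+1)}{k'+p}.
\]
\end{enumerate}
\end{theorem}

For a single square, Theorem~\ref{thm:two} covers $k'<k$ and $k'=0$. The next theorem treats the other dimensions.

\begin{theorem}\label{thm:large}
Let $p=2$, $1\le i\le m$ and $k'\ge\max(k,1)$. Put
\[
\gamma_0=\max_{1\le c\le m}\frac{c'(k+c)}{c(k'+c')},\qquad\text{where } c'=c+\min(c,i).
\]
Then $\gamma_0\le\gamma(\Sq^i;k,k')\le\max\{\gamma_0,\,2(k+i)/(k'+i)\}$, and $\gamma(\Sq^1;k,k')=\gamma_0$.
\end{theorem}

Cheng's formula for $\Sq^i$ on $\Z_k(S^n)$ has $k'=2k+n(k+i-1)$. Fix $k$ and $i$ with $k+i\ge2$. For this target and all large $n$, Theorem~\ref{thm:large} gives the exact exponent, which tends to $1/(k+i)$.

Some questions remain open. We do not close the gaps in Theorem~\ref{thm:odd}(2) and Theorem~\ref{thm:large}, and we do not decide whether the infimum defining $\gamma$ is attained. Also, our representatives involve recursive choices, so they are not closed formulas like those of \cite{Cheng}.

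\subsection{Main technical challenges}

To lower the dimension of a cycle one would like to slice it, but no fixed slice depends continuously on the cycle. The slice must be chosen in terms of $T$, and the transitions between choices create mass. The estimates for these transitions must hold for families with arbitrarily many parameters.

Counting the transitions gives only the first bound of Theorem~\ref{thm:upper}. The sharp exponent requires us to record the scale of each transition, and to determine which combinations of scales contribute. Finally, mass is unbounded on flat neighbourhoods, so the choices must depend only on flat-continuous quantities.

\subsection{Proving the main theorems using cubical cocycles}

We factor each representative through a combinatorial model:
\[
\Z_k^{k+m}\xrightarrow{\ E\ }Y_m\xrightarrow{\ \Theta\ }Y_{m'}\xrightarrow{\ \Gamma\ }\Z_{k'}^{k'+m'}.
\]
A point of $Y_m$ is a point of an infinite-dimensional cube together with an $m$-cocycle on the smallest face containing it. It has a \emph{weight} $w_k$, determined by the coordinate directions of the faces on which the cocycle is nonzero. The encoding $E$ turns mass into weight and the realization $\Gamma$ turns weight into mass, each with an arbitrarily small loss in the exponent. The map $\Theta$ is a classical cochain formula, and its effect on weights is an elementary calculation.

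\subsection{Earlier work on cycles and cohomology operations}

The question studied here refines that of \cite{Cheng}, although we do not use the cyclic product map. R.~Hardt and C.~McCrory \cite{HardtMcCrory} described the Steenrod homology operations on individual cycles by double points.

M.~Gromov \cite{GromovWaists} and L.~Guth \cite{Guth} estimated the mass that a family of mod $2$ cycles needs in order to detect a cup power or a tower of Steenrod squares. For cup powers, X.~Wu \cite{Wu} has recently proved the Weyl law in every codimension. These results concern the largest mass in one optimally chosen family, whereas \eqref{eq:growth} concerns a single map on the whole space of cycles. Our lower bounds follow Guth's method of iterating Steenrod operations, and for $p=2$ his Theorem~2 is essentially the second half of Proposition~\ref{prop:lower}. The main new point is the construction of maps that match these bounds.

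The realization $\Gamma$ is a version of Guth's bend-and-cancel construction that works at all scales at once. The encoding $E$ uses intersection numbers with random rectangles, as in B.~White's deformation theorem \cite{WhiteDef}. It also uses the Morse theory of Bestvina and Brady \cite{BestvinaBrady} (see \cite{Weis} for a quantitative form on chains) and Gromov's averaging over cones \cite{GromovExpanders}. Explicit cubical cochain formulas for Steenrod operations appear in \cite{KMM}.

\subsection{Organization of content}

Section~\ref{sec:def} defines $Y_m$ and its weights. Sections~\ref{sec:realize} and~\ref{sec:encode} construct $\Gamma$ and $E$. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:lower} proves the lower bounds.

\section{Definitions}\label{sec:def}

Throughout, $n=k+m$. The letter $C$ denotes constants that may depend on all fixed data. The symbol $C_n$ denotes constants that depend only on $n$.

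\subsection{Spaces of cycles}

We use the theory of flat chains over a finite group, including slicing \cite{Fleming,WhiteRect}. Mass is $\M$, the mass measure of $S$ is $\|S\|$, and the flat norm is $\Fl$. The coefficients of a $0$-cycle on $S^n$ are required to sum to zero.

The Almgren Isomorphism Theorem \cite{Almgren,GuthLiokumovich,Cheng} says that the only nonzero homotopy group of $\Z_k^n$ is $\pi_m\cong\ZZ_p$. For a family on $[0,1]^m$ that vanishes on the boundary, the isomorphism is computed by \emph{gluing}. Subdivide the cube finely, and extend the values at the vertices to a chain map of degree $k$ that vanishes on the boundary and sends cells of positive dimension to chains of small mass. The image of the whole cube is then a multiple of the fundamental cycle. The class $\iota$ is dual to this multiple, and $H^m(\Z_k^n)=\ZZ_p\iota$.

Use stereographic coordinates on the sphere, or dilated coordinates on the disk, so that $[-1,2]^n$ lies in the interior of the chart. For $\xi\in\RR^m$ let $\Pi_\xi\in\Z_k^n$ be the cycle given in the chart by $\{\xi\}\times\RR^k$, and let $\Pi_\infty=0$. This family, parametrized by $\RR^m\cup\{\infty\}$, generates $\pi_m$.

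\subsection{Cubical cocycles and their weights}

Let $I^\infty$ be the union of the cubes $[0,1]^A$, each included in the next by appending $0$. A \emph{face} is a sequence $\sigma=(\sigma_v)_{v\ge1}$ in $\{0,1,*\}$ that is eventually $0$. Its set of \emph{free coordinates} is $V(\sigma)=\{v:\sigma_v=*\}$. For $x\in I^\infty$ let $\car x$ be the smallest face containing $x$, and let $\len(x)$ be the least $A\ge1$ with $x\in[0,1]^A$.

\begin{definition}
$Y_m$ is the set of pairs $(x,\alpha)$, where $x\in I^\infty$ and $\alpha$ is a cellular $m$-cocycle on the cube $\car x$. It is a regular cell complex with one cube for each pair $(\sigma,\alpha)$, attached by restricting $\alpha$ to the faces of $\sigma$. Its \emph{tautological cocycle} $u$ takes the value $\alpha(\sigma)$ on the $m$-cell $(\sigma,\alpha)$. We also write $u$ for its class.
\end{definition}

Put $\psi_k(c)=c/(k+c)$ for $c\ge1$, and $\psi_k(0)=0$. The \emph{weight} of a finite set $V$ of positive integers is defined by
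\begin{equation}\label{eq:weight}
\log w_k(V)=\int_1^\infty\psi_k\bigl(\#\{v\in V:v>a\}\bigr)\,\frac{da}a .
\end{equation}
For $k\ge1$ and $V=\{v_1<\dots<v_m\}$ this gives
\begin{equation}\label{eq:product}
w_k(V)=\prod_{j=1}^m v_j^{\,k/((n-j)(n-j+1))},\qquad v_m^{1/(k+1)}\le w_k(V)\le v_m^{m/n}.
\end{equation}
Let $w_k(x,\alpha)$ be the largest $w_k(V(\sigma))$ with $\alpha(\sigma)\ne0$, or $1$ if $\alpha=0$.

\section{Realizing Cubical Cocycles as Cycles}\label{sec:realize}

\begin{theorem}[Realization]\label{thm:realize}
There is a continuous map $\Gamma:Y_m\to\Z_k^n$ with $\Gamma^*\iota=u$ and $\Gamma(x,0)=0$ such that, writing $w=w_k(x,\alpha)$,
\[
\M(\Gamma(x,\alpha))\le\begin{cases}Cw(1+\log w)^m& k\ge1,\\ C\len(x)&k=0.\end{cases}
\]
\end{theorem}

\begin{proof}[Proof when $k=0$]
Milgram's iterated bar construction $B^m\ZZ_p$ \cite{Milgram} is a cell complex of type $K(\ZZ_p,m)$ whose points are the relative $0$-cycles in $[0,1]^m$. It maps to $\Z_0^m$ by a weak equivalence. A cell $[e_1|\cdots|e_N]$ has dimension $N+\sum\dim e_l$. By induction on $m$, a cycle in a $d$-cell therefore has at most $d$ points. Represent $u$ by a cellular map $Y_m\to B^m\ZZ_p$ that is zero on the contractible subcomplex $\{\alpha=0\}$. The bound follows because $(x,\alpha)$ lies in a cell of dimension at most $\len(x)$.
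\end{proof}

For $k\ge1$ we construct cycles on the torus $\TT^n=[0,1)^n$. We then push them to $S^n$ by a Lipschitz map of degree one, or restrict them to a ball.

A \emph{dyadic $d$-face} $f$ of side $|f|=2^{-l}$ is a product of $d$ half-open dyadic intervals of that length and $n-d$ points of $2^{-l}\ZZ$. If $Q$ is a half-open dyadic cube, then $f\cap Q$ is empty, equal to $f$, or a $d$-face of side $|Q|$. For $d\ge1$ consider the $d$-chains $S=\sum a_lf_l$ with $\sum|f_l|<\infty$, and let $\mathbf N(S)$ be the infimum of these sums. Then $\M\le C\mathbf N$, and $\partial$ is bounded for $\mathbf N$ when $d\ge2$.

Let $\mu:\TT^n\to[0,1)$ interleave the binary digits of the coordinates (the Morton order). Each set $\mu^{-1}[j2^{-nl},(j+1)2^{-nl})$ is a dyadic cube of side $2^{-l}$. For $t\in[0,1]$ define operators on chains by
\[
R^1_tS=S\llcorner\{\mu<t\},\qquad R^0_t=1-R^1_t,\qquad R^*_t=\partial R^1_t-R^1_t\partial .
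\]
Up to one point, $\mu^{-1}[t,t')$ is a disjoint union of dyadic cubes of side at most $|t'-t|^{1/n}$, with at most $2^{n+1}$ cubes of each side. Hence
\[
\mathbf N(R^1_{t'}f-R^1_tf)\le C_n\min\{|f|,|t'-t|^{1/n}\}.
\]
So the three operators are uniformly bounded and jointly continuous in $(t,S)$ for $\mathbf N$, as long as their values have positive dimension. For an $m$-face $\sigma$ put
\begin{equation}\label{eq:Gamma}
\Gamma_\sigma(x)=\cdots R^{\sigma_3}_{x_3}R^{\sigma_2}_{x_2}R^{\sigma_1}_{x_1}[\TT^n],\qquad
\Gamma(x,\alpha)=\sum_{\sigma\subseteq\car x}\alpha(\sigma)\Gamma_\sigma(x).
\end{equation}
All but finitely many factors in the first expression are $R^0_0=1$.

\begin{proof}[Proof of Theorem~\ref{thm:realize} when $k\ge1$]
\emph{Continuity.} We have $R^1_0=R^0_1=0$ and $R^*_0=R^*_1=0$. Thus $\Gamma_\sigma(x)=0$ unless $\sigma\subseteq\car x$. It follows that $\Gamma$ is continuous in the mass norm on every closed cell of $Y_m$.

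\emph{The values are cycles.} By continuity we may assume that the coordinates of $x$ are dyadic rationals. Then all chains are finite sums, and $\Gamma_\sigma(x)$ makes sense for faces of any dimension. We have
\[
\partial R^1=R^1\partial+R^*,\qquad\partial R^0=R^0\partial-R^*,\qquad\partial R^*=-R^*\partial.
\]
These are the rules for the coboundary on a product of intervals. Moving $\partial$ to the right in \eqref{eq:Gamma} gives $\partial\Gamma(x,\alpha)=\pm\sum_{\dim\tau=m+1}(\delta\alpha)(\tau)\Gamma_\tau(x)=0$.

\emph{The cohomology class.} The map $\Gamma$ vanishes on the $(m-1)$-skeleton. On an $m$-cell $(\sigma,\alpha)$ it is $\alpha(\sigma)$ times the family $R^*_{t_m}\cdots R^*_{t_1}[\TT^n]$. To glue this family, take a fine dyadic grid on $[0,1]^m$. To a cell assign the chain $O_m\cdots O_1[\TT^n]$, where $O_j=R^*_t$ if the $j$-th factor of the cell is $\{t\}$, and $O_j=R^1_{t'}-R^1_t$ if it is $[t,t']$. With the usual signs this is a chain map. Cells of positive dimension have small images, by uniform continuity. The top cells sum to $\pm(R^1_1-R^1_0)^m[\TT^n]=\pm[\TT^n]$. So $\Gamma^*\iota=u$, after replacing $\Gamma$ by $-\Gamma$ if necessary.

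\emph{The mass.} Again assume that $x$ is dyadic. For dyadic $t<1$ let $\mathcal N_t$ consist of the dyadic cubes whose parent corresponds under $\mu$ to an interval containing $t$. There are $2^n$ of each side less than $1$. Finitely many of them partition $\TT^n$, with each lying inside or outside $\{\mu<t\}$.

Say that a chain is \emph{carried} by a set $\mathcal E$ of dyadic $d$-faces if it is a combination of $d$-faces contained in members of $\mathcal E$. Let $\mathcal D_t\mathcal E$ be the set of facets of the faces $f\cap Q$, for $f\in\mathcal E$ and $Q\in\mathcal N_t$. If $S$ is carried by $\mathcal E$, then so are $R_t^0S$ and $R^1_tS$, while $R^*_tS$ is carried by $\mathcal D_t\mathcal E$. To check the last claim, subdivide so that $S$ is a single face contained in $f\cap Q$, with $Q$ in the partition. The facets of $S$ contained in $Q$ cancel in $R^*_tS$, and its other facets lie in facets of $f\cap Q$.

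Fix powers of two $a_1\le\dots\le a_m$. Put $\mathcal E_0=\{\TT^n\}$ and
\[
\mathcal E_j=\bigcup_{v\le a_j,\ x_v<1}\mathcal D_{x_v}\mathcal E_{j-1},\qquad U_j=\sum_{f\in\mathcal E_j}|f|^{n-j}.
\]
The one set $\mathcal E_m$ carries every $\Gamma_\sigma(x)$ whose free coordinates satisfy $v_j\le a_j$ for all $j$. Let $N_j(s)$ count the faces of side $s$ in $\mathcal E_j$. A face $f\cap Q$ either equals $f$ or has the side of $Q$. Therefore $N_j(s)\le C_n(N_{j-1}(s)+a_j)$, and inductively $N_j(s)\le C_na_j$. Comparing volumes also gives $N_j(s)\le C_nU_{j-1}s^{-(n-j+1)}$. Since $n-j\ge1$, summing over dyadic $s$ yields
\[
U_j\le C_n\sum_s\min\{a_js^{n-j},\,U_{j-1}/s\}\le C_n\,a_j^{1/(n-j+1)}U_{j-1}^{(n-j)/(n-j+1)}.
\]
Thus $U_m\le C_n\prod_j a_j^{k/((n-j)(n-j+1))}$.

For each $\sigma$ with $\alpha(\sigma)\ne0$, round its free coordinates up to powers of two. By \eqref{eq:product} we obtain at most $C(1+\log w)^m$ different tuples $(a_j)$, each with $U_m\le Cw$. So $\Gamma(x,\alpha)$ is concentrated on faces of total volume at most $Cw(1+\log w)^m$. Its multiplicities lie in $\ZZ_p$, and the mass bound follows.
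\end{proof}

\section{Encoding Cycles as Cubical Cocycles}\label{sec:encode}

\begin{theorem}[Encoding]\label{thm:encode}
For every $\eps>0$ there is a flat-continuous map $E:\Z_k^n\to Y_m$, written $E(T)=(x(T),\alpha_T)$, with $E^*u=\iota$, $\alpha_0=0$, and
\[
w_k(E(T))\le C(1+\M(T))^{1+\eps},\qquad \len(x(T))\le C(1+\M(T))^{k+1+\eps}.
\]
\end{theorem}

The point $x(T)$ will record where $T$ is sparse. To each of its faces of dimension less than $m$ we attach a random chain that probably misses $T$. The cocycle $\alpha_T$ records the most likely linking numbers.

It suffices to prove the theorem with $\eps$ in the exponents replaced by quantities that tend to $0$ with $\eps$. Assume $\eps<1/(k+2)$. Put $h=n!$ and $q=b^h$, where $b$ is a large integer to be chosen in Lemma~\ref{lem:descent}. It is important that the constants $C_n$ do not depend on $b$.

\subsection{Boxes and random rectangles}

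The closed $b$-adic subintervals of $[0,1]$ are the vertices of a tree $\mathcal T$, in which each interval is joined to its $b$ children. The vertices of the contractible cube complex $\Q=\mathcal T^n$ are called \emph{boxes}. A box $B$ with sides $b^{-\nu_1},\dots,b^{-\nu_n}$ has \emph{shape} $\nu=\nu(B)$ and \emph{depth} $|\nu|=\sum\nu_i$. There are $b^{|\nu|}$ boxes of shape $\nu$. Among the vertices of a cell $\kappa$ of $\Q$ there is a largest box $B^\kappa$ and a smallest box $B_\kappa$.

Form $B^+\subseteq[-1,2]^n$ from $B$ by replacing every side by its parent, if it has one, and then tripling about the centre. Thus $B^\kappa$ lies in the middle third of $(B_\kappa)^+$ in each direction.

For a $d$-chain $S$ of finite mass and almost every oriented coordinate rectangle $R$ of dimension $n-d$, the slice of $S$ by the plane of $R$ is a finite $0$-chain. Let $S\cdot R\in\ZZ_p$ be the sum of its coefficients in $R$. This number is additive in $S$ and in $R$. If $\partial S$ also has finite mass, then $\partial S\cdot R=\pm S\cdot\partial R$ for almost every $R$ of dimension $n-d+1$.

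Choose $y,y'$ independently and uniformly in $B^+$. For $J\subseteq\{1,\dots,n\}$, let $R_J$ be the rectangle with factors $[y_i,y'_i]$ for $i\in J$ and $\{y_i\}$ for $i\notin J$. Define
\[
\pi_T(B)=\sum_{|J|=m}\Pr[T\cdot R_J\ne0],
\]
and let $\bar\pi_T(\nu)$ be its mean over the boxes of shape $\nu$.

\begin{lemma}\label{lem:mean}
Each $\pi_T(B)$ is a flat-continuous function of $T$. For all $T,T_0\in\Z_k^n$,
\[
\bar\pi_T(\nu)\le Cb^{\,k\max\nu-|\nu|}\bigl(\M(T_0)+b^{\max\nu}\Fl(T-T_0)\bigr).
\]
\end{lemma}

\begin{proof}
In the chart write $T=T_0+S_0+\partial S_1$, with $\M(S_0)+\M(S_1)\le2\Fl(T-T_0)$. A nonzero $0$-chain has mass at least $1$. So the slicing inequality, applied to $R_J$ and to its facets, gives
\[
\pi_T(B)\le Cb^{k\max\nu}\|T_0+S_0\|(B^+)+Cb^{(k+1)\max\nu}\|S_1\|(B^+).
\]
The sets $B^+$ for boxes of one shape have bounded overlap, which proves the estimate. Continuity follows from $|\pi_T(B)-\pi_{T'}(B)|\le\pi_{T-T'}(B)$ and the case $T_0=0$.
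\end{proof}

For every direction $i$ and every $b$-adic interval $L$, choose a point $\omega_i(L)\in L$, uniformly and independently. Extending linearly over the edges of each tree gives a random map $\omega:\Q\to[0,1]^n$. It sends each cell $\kappa$ to a rectangle in $B^\kappa$. For a chain $z$ in $\Q$, put
\[
\risk_T(z)=C_0\sum_{\kappa\in z}\pi_T(B_\kappa),
\]
where $\kappa\in z$ means that $\kappa$ has nonzero coefficient in $z$.

\begin{lemma}\label{lem:risk}
The constant $C_0$ can be chosen so that the following hold.
\begin{enumerate}
\item For every $m$-chain $W$ in $\Q$ and an independent copy $\omega'$ of $\omega$,
\[
\Pr[T\cdot\omega W\ne0]\le\risk_T(W),\qquad
\Pr[T\cdot\omega W\ne T\cdot\omega'W]\le\risk_T(\partial W).
\]
\item If $\risk_{\Pi_\xi}(z)<1$, then $\Pi_\xi$ misses $B^\kappa$ for every $\kappa\in z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $m$-cell $\kappa$, the law of $\omega\kappa$ is at most a constant times the law of one of the rectangles $R_J$ for $B_\kappa$. This gives the first inequality.

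As maps to polyhedral chains on $\RR$, the maps $\omega_i$ and $\omega'_i$ are chain homotopic. The homotopy $\mathsf P_i$ sends a vertex $L$ to $[\omega_i(L),\omega'_i(L)]$ and sends edges to $0$. Hence $\mathsf P=\sum_i\omega'_1\otimes\dots\otimes\mathsf P_i\otimes\dots\otimes\omega_n$ is a chain homotopy from $\omega$ to $\omega'$. Since $T$ is a cycle, almost surely $T\cdot\omega'W-T\cdot\omega W=T\cdot\mathsf P\partial W$. For an $(m-1)$-cell $\kappa$, the chain $\mathsf P\kappa$ consists of at most $n$ rectangles, whose laws are bounded as before. This gives the second inequality.

Finally, if $\Pi_\xi$ meets $B^\kappa$, then the term $J=\{1,\dots,m\}$ shows that $\pi_{\Pi_\xi}(B_\kappa)\ge(4/9)^m$.
\end{proof}

Every reduced $(m-1)$-cycle $z$ in $\Q$ is a boundary $\partial W$. Put $\lk_\omega(T,z)=T\cdot\omega W$. Almost surely this is independent of $W$ and additive in $z$, because $\Q$ is contractible and $T$ is a cycle.

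\subsection{Pushing chains into small boxes}

Let $B_\nu(y)$ be the box of shape $\nu$ containing $y$, defined for almost every $y\in[0,1]^n$. Put
\[
G_T(y)=1+\sum_\nu2^{-|\nu|}\frac{\pi_T(B_\nu(y))}{\bar\pi_T(\nu)+b^{-|\nu|}},\qquad
\Phi_T(B)=\sum_{B'\supseteq B}\frac1{\operatorname{vol}B'}\int_{B'}G_T ,
\]
where $B'$ ranges over boxes. We have $\int G_T\le1+2^n$. Each $\Phi_T(B)\ge1$ is flat-continuous in $T$, by Lemma~\ref{lem:mean} and uniform convergence of the integrated series. We need three properties.
\begin{itemize}
\item[(P1)] If $B\subseteq B'$, then $\Phi_T(B')\le\Phi_T(B)$.
\item[(P2)] The mean of $\Phi_T$ over the $b$ children of $B$ in direction $i$ is at most $2\Phi_T(B)$.
\item[(P3)] $\pi_T(B)\le2^{|\nu|}\Phi_T(B)\bigl(\bar\pi_T(\nu)+b^{-|\nu|}\bigr)$, where $\nu=\nu(B)$.
\end{itemize}
The first and third are immediate. For the second, a box that contains a child of $B$ but not $B$ is the corresponding child of a box $B'\supseteq B$ with the same $i$-th side as $B$. The mean of the terms belonging to the children of $B'$ is the term belonging to $B'$.

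Define the \emph{cost} of a chain by $|z|_T=\sum_{\kappa\in z}\Phi_T(B_\kappa)$. By (P1), $|\partial z|_T\le2n|z|_T$.

\begin{lemma}\label{lem:push}
Let $0\le j<n$, let $d$ and $\lambda$ be integers, and let $B$ be a box with
\[
|\nu(B)|\ge d-h,\qquad \lambda\ge\max\nu(B)+h/(n-j).
\]
Let $\mathcal R$ be the full subcomplex of $\Q$ on the boxes contained in $B$ with $\max\nu\le\lambda$ and $|\nu|\le d+n$. Suppose that $z$ is a $j$-chain in $\mathcal R$ and that all vertices of $\partial z$ have depth at least $d$. Then, given $T$, there is a $(j+1)$-chain $W$ in $\mathcal R$ with $|W|_T\le C_n|z|_T$ such that all vertices of $z+\partial W$ have depth at least $d$.
\end{lemma}

\begin{proof}
The cells with a given largest box $B'$ correspond to the simplices, including the empty one, in the join of $n$ sets of $b$ children, one set for each direction. Give a simplex the cost of its cell.

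We first claim that, in the join over any $j+1$ or more directions, every reduced $(j-1)$-cycle $c$ bounds a chain of cost at most $C_n|c|_T$. We prove this for all $B'$ by induction on $j$. Choose one direction and write $c=c_0+\sum_vv*c_v$. Here $v$ runs over the children in that direction, and $c_0$ and $c_v$ do not use that direction. If $j=0$ the sum is absent. Otherwise each $c_v$ is a cycle, and induction at the box $v$ gives $c_v=\partial c'_v$ with $|v*c'_v|_T\le C_n|v*c_v|_T$. The cycle
\[
c''=c+\sum_v\partial(v*c_v')=c_0+\sum_vc'_v
\]
does not use the chosen direction, and $|c''|_T\le C_n|c|_T$ by (P1). By (P2), some child $v_0$ satisfies $|v_0*c''|_T\le2|c''|_T$. Then $v_0*c''-\sum v*c'_v$ is the required filling.

Now let $B'$ be a vertex of $z$ of least depth, and suppose that this depth is less than $d$. At least $j+1$ directions have $\nu_i(B')<\lambda$, since otherwise $|\nu(B')|\ge|\nu(B)|+h\ge d$. The cells of $z$ containing $B'$ have $B'$ as their largest box and use only these directions. They form a reduced cycle in the join, because $B'$ is not a vertex of $\partial z$.

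Fill this cycle by the claim. The corresponding $(j+1)$-cells lie in $\mathcal R$. Adding their boundary to $z$, with the appropriate sign, removes $B'$ and introduces only deeper vertices. Do this for all vertices of least depth. They lie in disjoint sets of cells of $z$, so the total cost is at most $C_n|z|_T$. After at most $h$ such rounds we are done.
\end{proof}

Let $\chi(a)=\min\{1,\max\{0,a\}\}$. For $t\ge1$, let $x^t(T)$ be the point of a finite-dimensional cube with coordinates
\[
\chi(\log_2\Phi_T(B)-l),\qquad |\nu(B)|\le th+n,\quad l\in\ZZ,\quad 0\le l\le Ct .
\]
Here $C$ is chosen so that $\log_2\Phi_T(B)\le Ct$ for all these boxes and all $T$. This is possible because $\Phi_T(B)\le C_n(|\nu|+1)^nb^{|\nu|}$. There are at most $Ct^nq^t$ coordinates. If $\car{x^t(T)}$ and $\car{x^t(T')}$ intersect, no coordinate is $0$ for one cycle and $1$ for the other. In that case
\begin{equation}\label{eq:compare}
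\Phi_T(B)\le4\Phi_{T'}(B)\qquad\text{whenever }|\nu(B)|\le th+n.
\end{equation}

Let $N_t=\bigcup_T\car{x^t(T)}$ and $N_{\le t}=N_t\times\dots\times N_1$. The coordinates of $N_t$ are said to have \emph{level} $t$. We apply a map defined on chains of $N_{\le s}$ to a larger product by first projecting. It then kills every face that has a free coordinate of level greater than $s$.

\begin{lemma}\label{lem:descent}
If $b$ is large, there are augmentation-preserving chain maps $f_t$ from the $(n-1)$-skeleton of $N_{\le t}$ to $\Q$, for $t\ge0$, and chain homotopies $g_t$ with $\partial g_t+g_t\partial=f_t-f_{t-1}$, that have the following property. Let $\tau$ be a face of $\car{x^t(T)}\times\dots\times\car{x^1(T)}$ of dimension less than $m$. Let $j_s$ be the number of its free coordinates of level at most $s$. Then, for every $T_0$, both $\risk_T(f_t\tau)$ and $\risk_T(g_t\tau)$ are at most
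\begin{equation}\label{eq:risk}
Cq^{\eps t}\Bigl((1+\M(T_0))\,q^{-\sum_{s=1}^t\frac{m-j_s}{n-j_s}}+\Fl(T-T_0)\,q^{-\sum_{s=1}^t\frac{m-1-j_s}{n-j_s}}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Q_t$ be the full subcomplex on the boxes with depth in $[th,th+n]$. For every face $\rho$ of $N_t$, fix a cycle $T_\rho$ with $\rho\subseteq\car{x^t(T_\rho)}$.

We define an operator $\eta_t$ of degree one on the cells $\rho\times\kappa$ of $N_t\times\Q_{t-1}$ of dimension $j<n$, by induction on $j$. Let $\operatorname{pr}$ be the projection to $\Q_{t-1}$, and put $D_t=\operatorname{pr}+\eta_t\partial+\partial\eta_t$. We require that $D_t$ takes values in $\Q_t$. We also require that $\eta_t(\rho\times\kappa)$ and $D_t(\rho\times\kappa)$
\begin{itemize}
\item use only boxes in $B^\kappa$ with $|\nu|\le th+n$ and $\max\nu\le\max\nu(B_\kappa)+h/(n-j)$;
\item have cost at most $C_n\Phi_T(B_\kappa)$ for every $T$ with $\rho\subseteq\car{x^t(T)}$.
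\end{itemize}
By induction, the chain $z=(\operatorname{pr}+\eta_t\partial)(\rho\times\kappa)$ satisfies both conditions, and $\partial z=D_t\partial(\rho\times\kappa)$ lies in $\Q_t$. Apply Lemma~\ref{lem:push} with $d=th$, $B=B^\kappa$, $\lambda=\max\nu(B_\kappa)+h/(n-j)$ and the cycle $T_\rho$. Set $\eta_t(\rho\times\kappa)=W$. The cost bound passes from $T_\rho$ to the other cycles $T$ by \eqref{eq:compare}.

Let $f_0$ send the point $N_{\le0}$ to the box $[0,1]^n$, and put
\[
f_t=D_t\circ(1\otimes f_{t-1}),\qquad g_t=\eta_t\circ(1\otimes f_{t-1}).
\]
The chains $f_t\tau$ and $g_t\tau$ have cost at most $C_n^{\,t}$. Their boxes satisfy
\[
(t-1)h\le|\nu|\le th+n,\qquad\max\nu\le h\sum_{s=1}^t\frac1{n-j_s}.
\]
Now (P3) and Lemma~\ref{lem:mean} give \eqref{eq:risk} with $(2^hC_n)^t$ in place of $q^{\eps t}$. Choose $b$ so large that $2^hC_n\le q^\eps$.
\end{proof}

\subsection{The encoding map}

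\begin{proof}[Proof of Theorem~\ref{thm:encode}]
\emph{Step 1: the point $x(T)$.} For a large constant $C_1$ and $t\ge1$, put
\[
\Lambda_t(T)=C_1q^{\eps t}\inf_{T_0}\bigl\{q^{-t/(k+1)}(1+\M(T_0))+\Fl(T-T_0)\bigr\}.
\]
This is a Lipschitz function of $T$. Define the level $t$ coordinates of $x(T)$ to be
\[
\prod_{1\le s<t}\chi(\Lambda_s(T)-1)\cdot\bigl(\chi(\Lambda_t(T)-2),\ x^t(T)\bigr).
\]
The first of them is the \emph{stopping coordinate} of level $t$. Number all coordinates in order of level. Those of level at most $t$ then have indices at most $Cq^{(1+\eps)t}$.

Taking $T_0=T$ shows that $\Lambda_t(T)<1$ as soon as $q^{(1/(k+1)-\eps)t}>C_1(1+\M(T))$. All later levels then vanish on a neighbourhood of $T$. So $x$ is continuous, it locally takes values in a finite cube, and $\len(x(T))$ satisfies the required bound.

\emph{Step 2: chains attached to the faces.} Let $t_*$ be the first $t$ with $\Lambda_t(T)\le2$. The product in front equals $1$ at levels up to $t_*$, and the stopping coordinate of level $t_*$ is $0$. Write a face of $\car{x(T)}$ as $e\times\tau$, where $e$ involves the stopping coordinates and $\tau$ the others.

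If $e$ is a vertex, let $t(e)$ be the first level at which it is $0$. Then $t(e)\le t_*$ and $\Lambda_{t(e)}(T)<3$. If $e$ is an edge whose free coordinate runs from $0$ at $e_0$ to $1$ at $e_1$, then $t(e_0)\le t(e_1)$. When these differ, $t(e_0)$ is the level of the free coordinate. For $\dim\tau<m$ define
\[
f(e\times\tau)=\begin{cases}
f_{t(e)}\tau&\dim e=0,\\
\sum_{t(e_0)<s\le t(e_1)}g_s\tau&\dim e=1,\\
0&\dim e\ge2.
\end{cases}
\]
Telescoping shows that $f$ is a chain map. Its value depends on the face alone, and not on $T$.

Suppose that $\dim(e\times\tau)<m$. Every term of the first sum in \eqref{eq:risk} is at least $1/(k+1)$. Every term of the second is nonnegative, and is at least $1/(k+2)$ when $e$ is an edge. Summing geometric series in the latter case, we find that the risk of $f(e\times\tau)$ is at most $C\Lambda_t(T)/C_1<3C/C_1$. Here $t$ is $t(e)$ or $t(e_0)$, and $C$ does not depend on $C_1$. Fix $C_1$ so that
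\begin{equation}\label{eq:small}
\risk_T(f\sigma)\le\frac1{10m(m+1)}\qquad\text{for all }\sigma\subseteq\car{x(T)}\text{ with }\dim\sigma<m.
\end{equation}

\emph{Step 3: the cocycle $\alpha_T$.} Let $\sigma$ be an $m$-face of $\car{x(T)}$. By \eqref{eq:small} and Lemma~\ref{lem:risk}, two independent samples of $\lk_\omega(T,f\partial\sigma)$ agree with probability at least $1-\frac1{5(m+1)}$. Therefore one value has at least this probability, which is at least $9/10$. Call it $\alpha_T(\sigma)$.

With positive probability, all $2(m+1)$ facets of a given $(m+1)$-face take their likely values simultaneously. Linking numbers are additive, so $\alpha_T$ is a cocycle. Clearly $\alpha_0=0$.

If $T'$ is close to $T$, then $\car{x(T')}\supseteq\car{x(T)}$. By Lemmas~\ref{lem:mean} and~\ref{lem:risk}, $\Pr[\lk_\omega(T-T',f\partial\sigma)\neq0]$ tends to $0$ as $T'\to T$. So $\alpha_{T'}$ restricts to $\alpha_T$ for $T'$ near $T$. This proves that $E$ is flat-continuous.

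\emph{Step 4: the weight.} Suppose that $\alpha_T(\sigma)\ne0$, where $\sigma=e\times\tau$. Let $t_1$ be the highest level of a free coordinate of $\sigma$, and let $c_s$ be the number of its free coordinates of level greater than $s$. Put
\[
\Sigma=\sum_{1\le s<t_1}\psi_k(c_s)\ \ge\ \frac{t_1-1}{k+1}.
\]
We have $\dim e\le1$, since otherwise $f\partial\sigma=0$. If $e$ is a vertex, then $f_s\partial\tau=0$ for $s<t_1$. So $f\partial\sigma=\partial W$ with $W=\sum_{t_1\le s\le t(e)}g_s\partial\tau$. If $e$ is an edge, then $f\partial\sigma=\partial W$ with $W=f\sigma$, and the terms of $W$ with $s<t_1$ vanish.

In both cases $W$ consists, for each $t\ge t_1$, of at most $2m$ terms $\pm g_t\tau'$, with $\tau'\subseteq\tau$ and $\dim\tau'=m-1$. For these faces $m-j_s\ge\max(c_s,1)$. Lemma~\ref{lem:risk} and \eqref{eq:risk}, with $T_0=T$, give
\[
\frac9{10}\le\risk_T(W)\le C(1+\M(T))\sum_{t\ge t_1}q^{\eps t-\Sigma-(t-t_1)/(k+1)}\le C(1+\M(T))\,q^{\eps t_1-\Sigma}.
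\]
Hence $q^{(1-(k+1)\eps)\Sigma}\le C(1+\M(T))$. At most $c_s$ free coordinates of $\sigma$ have index greater than $Cq^{(1+\eps)s}$. So \eqref{eq:weight} gives $w_k(V(\sigma))\le Cq^{(1+\eps)\Sigma}$, and the weight bound follows.

\emph{Step 5: the cohomology class.} It suffices to evaluate $E^*u$ on the family $\Pi_\xi$, for $\xi\in X=\RR^m\cup\{\infty\}$. The condition that a given vertex belongs to $\car{x(\Pi_\xi)}$ is open in $\xi$. So we can triangulate $X$ and assign to each vertex $v$ a vertex $y(v)$ of $I^\infty$ that belongs to $\car{x(\Pi_\xi)}$ for all $\xi$ in the closed star of $v$.

Extend $y$ to a cellular map that sends each simplex $\Delta$ into the smallest face containing the images of its vertices. This face lies in $\car{x(\Pi_\xi)}$ whenever $\xi$ belongs to a closed simplex containing $\Delta$. The straight-line homotopy from $x(\Pi_\xi)$ to $y(\xi)$ lifts to $Y_m$, by restricting $\alpha_{\Pi_\xi}$. Choosing an interior point $\xi_\Delta$ in each $m$-simplex, we get
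\[
\langle E^*u,[X]\rangle=\sum_{\dim\Delta=m}\alpha_{\Pi_{\xi_\Delta}}(y_\#\Delta).
\]

Fix $\omega$, and let $\varphi$ be $\omega fy_\#$ followed by the projection to $\RR^m$. This is a chain map on the $(m-1)$-skeleton of $X$. Extend it over the $m$-simplices inside $\RR^m$. By \eqref{eq:small} and Lemma~\ref{lem:risk}(2), if $\dim\Delta<m$ then $\varphi\Delta$ misses every closed simplex containing $\Delta$. This holds for every $\omega$, and the possible $\omega$ form a convex set. So for $\dim\Delta=m$, the winding number of $\varphi\partial\Delta$ about $\xi_\Delta$ does not depend on $\omega$. Up to one overall sign, it is therefore the summand above.

Compose $\varphi$ with a chain equivalence from the singular to the simplicial chains of $X$ that preserves subcomplexes. The resulting endomorphism has zero diagonal entries in degrees below $m$. In degree $m$ its diagonal entries are the winding numbers. It factors through the chains of $\RR^m$, so its Lefschetz number is $1$. The Hopf trace formula gives $\langle E^*u,[X]\rangle=\pm1$. After changing the sign of $\alpha_T$ if necessary, $E^*u=\iota$.
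\end{proof}

\section{Brown Representatives with Controlled Mass}\label{sec:upper}

A cellular $m'$-cocycle on $Y_m$ defines a continuous map $\Theta:Y_m\to Y_{m'}$, written $(x,\alpha)\mapsto(x,\Theta\alpha)$, by restriction to the closed cell $(\car x,\alpha)$. The pullback $\Theta^*u$ is the given cocycle.

\begin{lemma}\label{lem:formula}
If $\theta$ has rank at most $r$, there is such a map with $\Theta^*u=\theta(u)$ in cohomology and with the following covering property. Whenever $\Theta\alpha(\sigma)\ne0$, there are faces $\sigma_0,\dots,\sigma_{r-1}$ of $\sigma$, possibly repeated, with $\alpha(\sigma_l)\ne0$ and $V(\sigma)=\bigcup_lV(\sigma_l)$.
\end{lemma}

\begin{proof}
The property is preserved by linear combinations, and under composition the numbers $r$ multiply. Under cup products they add, because the standard cubical diagonal splits $V(\sigma)$ into two complementary sets. It remains to treat $\beta$ and the Steenrod operations.

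For $\beta$, lift $\alpha$ to $\{0,\dots,p-1\}$, take the integral coboundary, and divide by $p$. Suppose that $\alpha$ vanishes on the facets of $\sigma$ outside one opposite pair. Its two values on that pair are equal, so the result on $\sigma$ is $0$. Thus a nonzero value requires two non-parallel facets on which $\alpha\ne0$, and these cover $V(\sigma)$.

For the Steenrod operations, let $\mathcal W$ be the bar resolution of the cyclic group of order $p$, with augmentation $\epsilon$. By freeness and acyclicity there is an equivariant chain map $\mathcal W\otimes C_*([0,1])\to C_*([0,1])^{\otimes p}$ that sends $a\otimes v$ to $\epsilon(a)v^{\otimes p}$ for each vertex $v$. For degree reasons, every term in the image of $a\otimes[0,1]$ has at least one edge factor.

Tensor these maps together using the coassociative and counital Alexander--Whitney coproduct of $\mathcal W$. This gives equivariant diagonals on all cubes, compatible with faces, and hence an equivariant diagonal on $Y_m$. In every term $\sigma_0\otimes\dots\otimes\sigma_{p-1}$ of the diagonal of $a\otimes\sigma$, we have $V(\sigma)=\bigcup V(\sigma_l)$. By Steenrod's construction \cite[Chapter VII]{SteenrodEpstein}, each of $\Sq^iu$, $P^iu$ and $\beta P^iu$ is represented by evaluating $u^{\otimes p}$ on this diagonal for a suitable fixed $a\in\mathcal W$.
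\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F=\Gamma\circ\Theta\circ E$. This map is flat-continuous, and $F^*\iota=E^*\theta(u)=\theta(\iota)$. The map $\Theta$ does not change $x$. So Theorems~\ref{thm:realize} and~\ref{thm:encode} give $\gamma\le k+1$ when $k'=0$, which proves all the assertions in that case.

Let $k'\ge1$. By \eqref{eq:product}, $w_{k'}(x,\Theta\alpha)\le\len(x)^{m'/(k'+m')}$, which gives the first bound. For the others, it suffices to show that
\begin{equation}\label{eq:need}
\log w_{k'}(V)\le\gamma\max_l\log w_k(V_l)
\end{equation}
for the relevant $\gamma$, whenever $V$ is a union of $m$-element sets $V_0,\dots,V_{r-1}$.

Order the sets so that their maxima are nonincreasing. For $a\ge1$, let $N$ and $n_l$ count the elements of $V$ and $V_l$ that exceed $a$. Then $N\le\sum n_l$, and $n_l>0$ implies $n_0+\dots+n_{l-1}\ge l$. Since $\psi_{k'}$ is increasing and concave,
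\[
\psi_{k'}(N)\le\sum_{l=0}^{r-1}\bigl(\psi_{k'}(l+n_l)-\psi_{k'}(l)\bigr)\le\sum_{l=0}^{r-1}\lambda_l\psi_k(n_l),\qquad
\lambda_l=\max_{1\le c\le m}\frac{k'(k+c)}{(k'+l)(k'+l+c)}.
\]
Integrating against $da/a$ gives \eqref{eq:need} with $\gamma=\sum\lambda_l$. If $k'+r\le k+1$, every maximum is attained at $c=1$, and
\[
\sum_l\lambda_l=(k+1)\sum_{l=0}^{r-1}\frac{k'}{(k'+l)(k'+l+1)}=\frac{r(k+1)}{k'+r}.
\]
If $k'\ge k$, then $\lambda_0\le1$ and $\lambda_l<1$ for $l\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:large}]
Keep the same notation, with $r=2$. The set $V$ has $m+i$ elements, so $N\le\min(n_0,n_1)+i$. If $\min(n_0,n_1)\ge i$, then $\psi_{k'}(N)\le\gamma_0\psi_k(\min(n_0,n_1))$. Otherwise $N\le\min(n_0,i)+\min(n_1,i)$. Since $k'\ge k$, subadditivity then gives
\[
\psi_{k'}(N)\le\frac{k+i}{k'+i}\bigl(\psi_k(n_0)+\psi_k(n_1)\bigr).
\]
In both cases $\psi_{k'}(N)\le\frac\gamma2(\psi_k(n_0)+\psi_k(n_1))$, where $\gamma$ is the claimed bound. This gives \eqref{eq:need}. If $i=1$, then $N\le n_0+1$, and $N=0$ when $n_0=0$. So $\psi_{k'}(N)\le\gamma_0\psi_k(n_0)$ for all $a$.
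\end{proof}

\section{Optimality of the Exponents}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $X_0$ be a finite complex and $K$ a complex of finite type. Let $1\le c\le m$ and $\alpha\in H^{m-c}(X_0)\otimes H^c(K)$. Suppose that the nonzero K\"unneth component of $\theta(\alpha)$ of highest $K$-degree is $\sum a_l\otimes y_l$, where the $a_l$ are linearly independent, $\deg y_l=c'\ge1$, and some $y_l$ is not nilpotent. Then
\[
\gamma(\theta;k,k')\ge\frac{\psi_{k'}(c')}{\psi_k(c)}=\frac{c'(k+c)}{c(k'+c')}.
\]
\end{proposition}

\begin{proof}
Fix a large integer $Q$ and put $D=p^Qc'$. Let $X$ be the product of $X_0$ and the $D$-skeleton of $K$. We may take both factors to be simplicial.

First we represent $\alpha$ on $X$ by small cycles. The barycentric subdivision of a $d$-dimensional simplicial complex maps nondegenerately to the $d$-simplex. Identify that simplex radially with $\{x\in[0,1]^{d+1}:\max x_v=1\}$. Pulling back faces gives a cell structure in which every cell maps homeomorphically to a face of the cube.

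Do this for both factors of $X$, using the first $\dim X_0+1$ coordinates for $X_0$. Represent $\alpha$ by a sum of cross products of cellular cocycles of degrees $m-c$ and $c$. Restricting this cocycle to closed cells gives a map $X\to Y_m$ that pulls $u$ back to $\alpha$. Its values satisfy $\len\le CD$ and $w_k\le CD^{\psi_k(c)}$. By Theorem~\ref{thm:realize}, $\alpha$ is represented by a family of $k$-cycles of mass at most $CD^{(1+\eps)\psi_k(c)}$.

Let $F$ be a representative of $\theta$ satisfying \eqref{eq:growth}. Apply $F$ and then $E$ to this family. This uses only the continuity of $F$ on sets of bounded mass. We obtain a map $X\to Y_{m'}$ that pulls $u$ back to $\theta(\alpha)$ and whose values satisfy
\begin{equation}\label{eq:test}
w_{k'}\le CD^{(1+\eps)^2\gamma\psi_k(c)}.
\end{equation}

Put $s=m'-c'$. For $j=0,\dots,Q-1$ in turn, apply $\Sq^{2^jc'}$ if $p=2$, or $P^{p^jc'/2}$ if $p$ is odd. In the latter case $c'$ is even, because some $y_l$ is not nilpotent. The $j$-th operation raises the degree from $s+p^jc'$ to $s+p^{j+1}c'$. By the Cartan formula, the final class has the component $\sum a_l\otimes y_l^{p^Q}$ in $X_0$-degree $s$. So it is nonzero on $X$.

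Perform these operations with the formulas of Lemma~\ref{lem:formula}. Call a coordinate \emph{low} if its index is less than $p^Q$. Suppose that, at the start, every face on which one of our cocycles is nonzero has at least $s+1$ low free coordinates.

At each step, the free coordinates of a face with nonzero value form a union of $p$ sets from the previous step. The sum of the sizes of these sets exceeds the size of their union by exactly $(p-1)s$. So if each set has at least $s+p^j$ low elements, the union has at least $p(s+p^j)-(p-1)s=s+p^{j+1}$. After $Q$ steps this requires more low coordinates than exist. Then all the final cocycles vanish, which contradicts the previous paragraph.

Hence some face with nonzero value at the start has at least $c'$ free coordinates that are not low. Its weight is at least $p^{Q\psi_{k'}(c')}$. Compare with \eqref{eq:test}, let $Q\to\infty$, and then let $\eps\to0$.
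\end{proof}

In the applications, $X_0$ is a sufficiently high finite skeleton of a product of Eilenberg--MacLane spaces. When $c=m$, it is a point and its fundamental class is read as $1$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $m=1$, then $\theta$ is the $r$-th cup power and $r=m'$. Apply Proposition~\ref{prop:lower} to the generator of $H^1(\RR P^\infty)$.

Let $m\ge2$. By \cite{Serre}, $H^*(K(\ZZ_2,m))$ is the polynomial algebra on the classes $\Sq^I\iota$, where $I=(i_1,\dots,i_\ell)$ is admissible of excess less than $m$. Let $r_0$ be the weighted degree of $\theta(\iota)$ when $\Sq^I\iota$ has weight $2^\ell$. By definition $r\le r_0$.

Choose $d$ larger than every length $\ell$ that occurs. Let $a_1,\dots,a_d$ be the fundamental classes of $K(\ZZ_2,m-1)^d$, and let $x_1,\dots,x_d$ be those of $K=(\RR P^\infty)^d$. Put $\alpha=\sum a_l\otimes x_l$. By the Cartan formula, the component of $\Sq^I\alpha$ of highest $K$-degree is
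\[
L_I=\sum_{l=1}^d\Sq^{I'}a_l\otimes x_l^{2^\ell},\qquad I'=(i_1-2^{\ell-1},\dots,i_{\ell-1}-2,\,i_\ell-1).
\]
The sequence $I'$ is admissible, and if $\ell\ge1$ its excess is one less than that of $I$. So the classes $\Sq^{I'}a_l$ are polynomial generators, and $L_I$ is a linear form in them over the field $\ZZ_2(x_1,\dots,x_d)$.

Different sequences $I$ with the same operation $\Sq^{I'}$ have different lengths. The coefficient vectors of their forms are therefore distinct rows of the Moore matrix $(x_l^{2^\ell})_{0\le\ell<d,\,1\le l\le d}$. Its determinant is nonzero, being a sum of distinct monomials. Thus the $L_I$ are linearly independent linear forms, and hence algebraically independent.

It follows that the highest $K$-degree in $\theta(\alpha)$ is exactly $r_0$. An expression of rank at most $r$ in $\alpha$ has $K$-degree at most $r$, so $r_0=r$. The ring $H^*(K)$ has no nonzero nilpotents. Proposition~\ref{prop:lower}, with $c=1$ and $c'=r$, now gives $\gamma\ge r(k+1)/(k'+r)$. Theorem~\ref{thm:upper} gives the reverse inequality.

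Finally, every component of $\theta(\alpha)$ has $X_0$-degree at least $m-1$. So $r\le m'-m+1$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The upper bounds follow from Theorem~\ref{thm:upper}. Recall that an admissible monomial is nonzero on a fundamental class exactly when each of its factors $\beta^eP^i$ is applied to a class of degree at least $2i+e$ \cite{Cartan}.

For (1), let $K$ be the infinite lens space, with generator $x\in H^1(K)$ and $y=\beta x$. Let $a$ be the fundamental class of degree $m-1$. The component of $\theta(a\otimes x)$ of highest $K$-degree is
\[
\pm\,\beta^{e_1}P^{i_1-p^{\ell-1}}\cdots\beta^{e_\ell}P^{i_\ell-1}a\otimes y^{p^\ell}.
\]
The monomial applied to $a$ is admissible. Where $i$ has been lowered by $p^j$, the degree of the argument has been lowered by $2p^j$. So this component is nonzero. Apply Proposition~\ref{prop:lower} with $c=1$ and $c'=2p^\ell$.

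For (2), write $\theta=\beta^eP^i$, so that $2i+e\le m$. Let $y$ generate $H^2(\mathbb CP^\infty)$, and let $a$ be the fundamental class of degree $m-2$. The highest component of $\theta(a\otimes y)$ is $\beta^eP^{i-1}a\otimes y^p\ne0$. Apply Proposition~\ref{prop:lower} with $c=2$ and $c'=2p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:large}]
Fix $1\le c\le m$ and put $j=\min(c,i)$. Let $y$ be the fundamental class of $K=K(\ZZ_2,c)$, and let $a$ be the fundamental class of degree $m-c$. The highest component of $\Sq^i(a\otimes y)$ is $\Sq^{i-j}a\otimes\Sq^jy$. It is nonzero because $i-j\le m-c$, and $H^*(K)$ is a polynomial algebra. Apply Proposition~\ref{prop:lower} with $c'=c+j$, and take the maximum over $c$.
\end{proof}

\end{document}
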